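\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[left=3.4cm, right=3.4cm, top=3cm, bottom=3cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\e}{\varepsilon}
\newcommand{\norm}[1]{\lVert#1\rVert}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{theoalph}{Theorem}
\renewcommand{\thetheoalph}{\Alph{theoalph}}
\numberwithin{equation}{section}

\begin{document}

\title[Robust transitivity with mixed center behaviour]{A short proof of robust transitivity\\ with mixed center behaviour}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 37D30. Secondary: 37B05, 37C50.}

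\begin{abstract}
We give a short proof of Pi\~neyr\'ua's theorem on the existence of $C^1$ robustly transitive derived from Anosov diffeomorphisms with fixed points of every center index and no dominated splitting of the center bundle. Robust mixing comes from one application of Brouwer's fixed point theorem, and the example is given by explicit formulas that work in all dimensions.
\end{abstract}

\maketitle

\section{Introduction}

A diffeomorphism $f$ of a closed manifold $M$ is \textit{transitive} when some forward orbit is dense. This holds in particular when $f$ is \textit{topologically mixing}, that is, when any two nonempty open sets $U,V$ satisfy $f^N(U)\cap V\neq\emptyset$ for all large $N$. Either property is called \textit{$C^1$ robust} when it is shared by a whole $C^1$ neighbourhood of $f$.

Transitive Anosov diffeomorphisms are robustly transitive because they are structurally stable \cite{An}. Shub \cite{Sh} and Ma\~n\'e \cite{Ma} found non-hyperbolic examples that are \textit{derived from Anosov} (DA), meaning isotopic to a hyperbolic automorphism of a torus. Other examples are due to Bonatti and D\'iaz \cite{BD} and to Bonatti and Viana \cite{BV}. Pujals and Sambarino \cite{PS} recovered the examples of Shub and Ma\~n\'e from a condition named \textit{Some Hyperbolicity}. Pi\~neyr\'ua \cite{Pi} extended this condition to the \textit{SH-Saddle property} and used it to produce DA examples with mixed behaviour along a center of any dimension. The purpose of this article is to give a simpler proof of his theorem.

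Let us fix the terminology. Write $m(T)=\min_{\norm v=1}\norm{Tv}$. We call $f$ \textit{partially hyperbolic} if it has a continuous invariant splitting $TM=E^{ss}_f\oplus E^c_f\oplus E^{uu}_f$ into nonzero bundles such that, at every point,
\[
\norm{Df|_{E^{ss}_f}}<\lambda_s,\qquad
\lambda_c^-<m(Df|_{E^c_f})\le\norm{Df|_{E^c_f}}<\lambda_c^+,\qquad
\lambda_u<m(Df|_{E^{uu}_f}),
\]
where $\lambda_s<\lambda_c^-<\lambda_c^+<\lambda_u$ are constants and $\lambda_s<1<\lambda_u$. An invariant splitting $E\oplus F$ into nonzero bundles is \textit{dominated} if $\norm{Df^N_x|_E}\le\frac12 m(Df^N_x|_F)$ for some $N\geq1$ and all $x$. The \textit{index} of a hyperbolic fixed point is its stable dimension.

Throughout, $A\in\mathrm{GL}(n,\Z)$ is a hyperbolic matrix, identified with the automorphism it induces on $\T^n$, with an invariant splitting
\begin{equation}\label{split}
\R^n=E^{ss}_A\oplus E^{ws}_A\oplus E^{wu}_A\oplus E^{uu}_A .
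\end{equation}
As usual, the moduli of the eigenvalues increase strictly from each summand to the next, the two strong summands are nonzero, and $E^s_A=E^{ss}_A\oplus E^{ws}_A$ and $E^u_A=E^{wu}_A\oplus E^{uu}_A$ are the stable and unstable spaces. We put $E^c_A=E^{ws}_A\oplus E^{wu}_A$.

\begin{theoalph}\label{main}
Let $n\ge4$, let $A$ be as in \eqref{split}, and suppose that $k=\dim E^c_A\geq2$. Then $A$ is isotopic to a smooth partially hyperbolic diffeomorphism $f:\T^n\to\T^n$, with $\dim E^*_f=\dim E^*_A$ for $*=ss,c,uu$, such that:
\begin{enumerate}
\item $f$ is $C^1$ robustly topologically mixing, hence $C^1$ robustly transitive;
\item $f$ has hyperbolic fixed points $p_0,\dots,p_k$ with $\operatorname{index}(p_j)=j+\dim E^{ss}_A$;
\item $E^c_f$ has no dominated splitting.
\end{enumerate}
When $E^{ws}_A$ and $E^{wu}_A$ are both nonzero, $f$ has no dominated splitting with the dimensions of $E^s_A\oplus E^u_A$.
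\end{theoalph}

This is Theorem A of \cite{Pi}, where it is stated for symmetric $A\in\mathrm{SL}(n,\Z)$. We do not need symmetry, and we never replace $A$ by a power.

The proof in \cite{Pi} goes through a criterion asking that the fibers of the semiconjugacy from $f$ to $A$ be smaller than a constant that depends on $f$. That criterion uses the openness of the SH-Saddle property, dynamical coherence, and a theorem on stable values of maps with small fibers. To meet its hypothesis, expansive maps on the boundary of the Anosov diffeomorphisms are constructed and shown to be conjugate to $A$ by Lewowicz's theory of Lyapunov functions. A similar scheme has recently been applied to geodesic flows \cite{JPR}.

None of these tools is needed here. We join a forward and a backward orbit that avoid the deformation by an orbit segment of $A$. Brouwer's theorem corrects this sequence to a true orbit, and the fixed point equation itself shows that the correction is exponentially small at both ends. The smallness required of the deformation depends \emph{only on $A$}. It is therefore enough to shrink its support, and apart from partial hyperbolicity we need to know nothing about the dynamics inside. The results we quote are Brouwer's theorem, the topological mixing of $A$ \cite{KH}, and the two classical facts stated in Section~\ref{scones}.

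Several ideas are borrowed. The plan of combining orbits that avoid the deformation with the mixing of $A$ is that of \cite{Pi}; see \cite{LP} for a related mechanism for endomorphisms. The nested disks in Lemma~\ref{avoid} go back to \cite{Ma} and are used in \cite{PS} and \cite[Lemma 3.1]{Pi}. Writing shadowing as a fixed point problem is classical \cite[\S18.1]{KH}, and topological shadowing is combined with cone conditions in \cite{Zg}. Realizing a path of matrices on nested scales, as we do in Lemma~\ref{deform}, is also a known device \cite{Go,BS}. Other robustly transitive examples with mixed or indecomposable center can be found in \cite{CO,CLPV,PRV}. The general results of \cite{Pi} on the SH-Saddle property are neither used nor reproved.

\subsection*{Organization of the paper}
Section~\ref{scones} fixes an open condition on derivatives that gives partial hyperbolicity. Section~\ref{sda} contains the robust transitivity criterion, and Section~\ref{sproof} the construction of the example.

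\section{Partial hyperbolicity with uniform constants}\label{scones}

Choose an inner product for which the splitting \eqref{split} is orthogonal and, on each summand, $\norm{A}$ and $m(A)$ are close to the largest and smallest moduli of the eigenvalues. For symmetric $A$ the standard one will do. There are then constants $0<\lambda<1$ and $0<a\le1\le b$ with
\begin{gather}
\norm{A|_{E^s_A}}\le\lambda,\qquad \norm{A^{-1}|_{E^u_A}}\le\lambda,\label{hyp}\\
\norm{A|_{E^{ss}_A}}<a\le m(A|_{E^c_A})\le\norm{A|_{E^c_A}}\le b<m(A|_{E^{uu}_A}).\label{gap}
\end{gather}
For a linear map $C$ of $E^c_A$ write $\widehat C=A|_{E^{ss}_A}\oplus C\oplus A|_{E^{uu}_A}$, and consider the compact set
\[
\cK=\{\widehat C:\ a\le m(C)\le\norm C\le b\}\subset \mathrm{GL}(n,\R).
\]
The cone of size $\theta$ around a subspace $F$ is $\cC_\theta(F)=\{v:\norm{v_{F^\perp}}\le\theta\norm{v_F}\}$. A matrix \textit{contracts} this cone if it sends its nonzero vectors into its interior. We use two classical facts about a $C^1$ diffeomorphism $g$ of $\T^n$.
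\begin{itemize}
\item \textit{Cone criterion} (\cite[Appendix B]{BDV}, \cite{CP}). If every $Dg_x$ contracts $\cC_\theta(F)$, then this cone contains a continuous $Dg$-invariant bundle of dimension $\dim F$.
\item \textit{Strong foliations} \cite{HPS}. If $g$ is partially hyperbolic, then $E^{ss}_g$ and $E^{uu}_g$ are tangent to invariant foliations $\cW^{ss}_g$ and $\cW^{uu}_g$ with complete $C^1$ leaves.
\end{itemize}

\begin{lem}\label{cones}
There is an open set $\cN\subset\mathrm{GL}(n,\R)$ containing $\cK$ such that every $C^1$ diffeomorphism $g$ with $Dg_x\in\cN$ for all $x$ is partially hyperbolic, with constants independent of $g$ and bundles of the same dimensions as those of $A$. Moreover $E^*_g\subset\cC_1(E^*_A)$ for $*=ss,uu$.
\end{lem}

\begin{proof}
Fix $\norm{A|_{E^{ss}_A}}<\lambda_s<\lambda_c^-<a$ and $b<\lambda_c^+<\lambda_u<m(A|_{E^{uu}_A})$. Let $\cC^{ss},\cC^{cs},\cC^{cu},\cC^{uu}$ be the cones of size $\theta<1$ around $E^{ss}_A$, $E^{ss}_A\oplus E^c_A$, $E^c_A\oplus E^{uu}_A$, $E^{uu}_A$. By \eqref{gap}, every $T\in\cK$ contracts the last two and $T^{-1}$ contracts the first two. Fix $\theta$ so small that, for all $T\in\cK$ and unit vectors $v$,
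\[
\norm{Tv}<\lambda_s\ \text{ on }\cC^{ss},\qquad
\lambda_c^-<\norm{Tv}<\lambda_c^+\ \text{ on }\cC^{cs}\cap\cC^{cu},\qquad
\lambda_u<\norm{Tv}\ \text{ on }\cC^{uu}.
\]
All these conditions on $T$ are open, and we let $\cN$ be the set they define.

The cone criterion, applied to $g$ and $g^{-1}$, gives invariant bundles $E^{ss}_g$, $E^{cs}_g$, $E^{cu}_g$, $E^{uu}_g$ in the four cones. Put $E^c_g=E^{cs}_g\cap E^{cu}_g$. Its dimension is at least $k$ by counting, and at most $k$ because $\cC^{cs}\cap\cC^{cu}$ meets $E^{ss}_A\oplus E^{uu}_A$ only at $0$. The bundles $E^{ss}_g,E^c_g,E^{uu}_g$ satisfy the required inequalities. Their growth rates are separated, so their sum is direct.
\end{proof}

\section{An open set of mixing DA diffeomorphisms}\label{sda}

Let $B(t)\subset\T^n$ be the open ball of radius $t$ around $0$. Fix $\rho\in(0,1)$ such that nonzero vectors of $\Z^n$ have norm at least $10\rho$, and an integer $\ell\ge1$ with $\lambda_u^\ell\ge4$ and $\lambda_s^{-\ell}\ge4$. Put
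\[
r=\frac{\rho}{3(2\norm A)^\ell},\qquad \e=\frac{(1-\lambda)r}{2},\qquad \kappa=\lambda+2\e .
\]
Then $\e<r<1$ and $\kappa<1$.

\begin{df}\label{defU}
Let $\cU$ be the set of $C^1$ diffeomorphisms of $\T^n$ of the form $g=A+\phi$, with $\phi:\T^n\to\R^n$ of class $C^1$, such that:
\begin{enumerate}
\item $Dg_x\in\cN$ for every $x$;
\item $\norm{\phi(x)}<\e$ for every $x$;
\item $\norm{D\phi_x}<\e$ for every $x\notin B(r)$.
\end{enumerate}
\end{df}

These are open conditions imposed on compact sets, so $\cU$ is $C^1$ open.

\subsection{Orbits that avoid the deformation}

\begin{lem}\label{avoid}
Let $g\in\cU$ and let $U$ be a nonempty open set. Some iterate of $U$ contains a point whose forward orbit misses $B(3r)$, and some iterate of $U$ contains a point whose backward orbit misses $B(3r)$.
\end{lem}

\begin{proof}
Write $W(x,t)$ for the closed ball of radius $t$ around $x$ in the leaf $\cW^{uu}_g(x)$. Call a disk $W(y,\rho)$ \textit{free} if $d(y,0)\geq2\rho$. Free disks miss $B(\rho)$.

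Every $W(x,4\rho)$ contains a free disk. This is clear if $d(x,0)\ge2\rho$. Otherwise lift to $\R^n$ so that $\norm x<2\rho$, and take a unit vector $e\in E^{uu}_A$ with $\langle x,e\rangle\ge0$. The leaf is complete and tangent to $\cC_1(E^{uu}_A)$. So it contains a path starting at $x$, of speed at most $\sqrt2$, whose projection to $E^{uu}_A$ has constant velocity $e$. At time $2\rho$ this path reaches a point $y\in W(x,3\rho)$ with $2\rho\le\norm y\le5\rho$. By the choice of $\rho$, the disk $W(y,\rho)$ is free.

Since $g$ expands the leaves, some forward iterate of $U$ contains a free disk $D_0$. By the choice of $\ell$, we can inductively choose free disks $D_{j+1}\subset g^\ell(D_j)$. The compact sets $g^{-j\ell}(D_j)$ are nested, and a point $x$ of their intersection satisfies $g^{j\ell}(x)\notin B(\rho)$ for all $j\ge0$. The same argument with $g^{-1}$ and $\cW^{ss}_g$ gives a point $x'$ in a backward iterate of $U$ with $g^{j\ell}(x')\notin B(\rho)$ for all $j\le0$.

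Finally, condition (2) gives $g(B(t))\subset B(2\norm At)$ for $t\ge r$. An orbit that is in $B(3r)$ at a time $i\in\Z$ is therefore in $B(\rho)$ at time $\ell\lceil i/\ell\rceil$. Hence $x$ and $x'$ are the required points.
\end{proof}

\subsection{A criterion for robust transitivity}

\begin{thm}\label{criterion}
Every $g\in\cU$ is topologically mixing.
\end{thm}

\begin{proof}
Let $U,V$ be nonempty open sets. We must show that $g^N(U)\cap V\ne\emptyset$ for all large $N$, and for this we may replace $U$ and $V$ by iterates. By Lemma~\ref{avoid} we can thus assume that there are $x\in U$ and $y\in V$ with $g^i(x),g^{-i}(y)\notin B(3r)$ for all $i\ge0$. Fix $L\geq1$ such that the closed balls of radius $2r\kappa^L$ around $x$ and $y$ lie in $U$ and $V$ respectively.

\smallskip
\noindent\textbf{Step 1: a pseudo-orbit.}
Since $A$ is mixing, for every large $q$ there is $z\in\T^n$ with $d(z,Ag^L(x))<\e$ and $d(A^qz,g^{-L}(y))<\e$. Put $N=2L+q+1$ and
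\[
(x_0,\dots,x_N)=\big(x,\dots,g^L(x),\ z,\dots,A^{q-1}z,\ g^{-L}(y),\dots,y\big).
\]
Then $x_{i+1}=Ax_i+e_i$ with $e_i\in\R^n$ and $\norm{e_i}<\e$, where we take $e_i=\phi(x_i)$ if $i<L$ or $i\ge N-L$. Set $\psi_i(v)=\phi(x_i+v)-e_i$. Given $v_0,\dots,v_N\in\R^n$, the points $x_i+v_i$ form an orbit of $g$ provided that
\begin{equation}\label{orbit}
v_{i+1}=Av_i+\psi_i(v_i)\qquad(0\le i<N).
\end{equation}
Write $v=v^s+v^u$ according to $E^s_A\oplus E^u_A$ and let $|v|=\max\{\norm{v^s},\norm{v^u}\}$, so that $|v|\le\norm v\le2|v|$. For $|v|\le r$ we have
\begin{equation}\label{errors}
|\psi_i(v)|\le2\e\ \text{ for all }i,\qquad
|\psi_i(v)|\le2\e|v|\ \text{ if }i<L\text{ or }i\ge N-L .
\end{equation}
The first bound follows from condition (2). The second follows from condition (3) and the mean value inequality, because for these $i$ the segment from $x_i\notin B(3r)$ to $x_i+v$ misses $B(r)$.

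\smallskip
\noindent\textbf{Step 2: a true orbit.}
On the compact convex set $X=\{(v_0,\dots,v_N):|v_i|\le r\text{ for all }i\}$ define a continuous map $(v_i)\mapsto(w_i)$ by
\begin{equation}\label{map}
\begin{aligned}
w_0^s&=0,&\qquad w_{i+1}^s&=Av_i^s+\psi_i(v_i)^s,\\
w_N^u&=0,&\qquad w_i^u&=A^{-1}\big(v_{i+1}^u-\psi_i(v_i)^u\big)
\end{aligned}
\qquad(0\le i<N).
\end{equation}
By \eqref{hyp} and the first bound in \eqref{errors}, $|w_i|\le\lambda r+2\e=r$. So the map sends $X$ into itself, and by Brouwer's theorem it has a fixed point $(v_i)$. This fixed point solves \eqref{orbit}, and hence $g^N(x+v_0)=y+v_N$.

\smallskip
\noindent\textbf{Step 3: the endpoints.}
Put $w_i=v_i$ in \eqref{map} and use the second bound in \eqref{errors}. Since $\kappa=\lambda+2\e$, we get
\[
|v_i|\le\kappa\max\{|v_j|:\ 0\le j\le N,\ |j-i|\le1\}\qquad\text{if }i<L\text{ or }i>N-L .
\]
Starting from $i=0$ or from $i=N$, this inequality can be applied $L$ times. Thus $|v_0|,|v_N|\le\kappa^Lr$, so $x+v_0\in U$ and $y+v_N\in V$. As $q$ was any large integer, $g^N(U)$ meets $V$ for all large $N$.
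\end{proof}

\section{Proof of Theorem \ref{main}}\label{sproof}

It remains to find an element of $\cU$ with the required fixed points. Let $Q$ be the identity of $E^c_A$ if $\det(A|_{E^c_A})>0$, and an orthogonal reflection in a hyperplane of $E^c_A$ otherwise. Since $k\ge2$, in both cases $Q$ fixes a line pointwise.

\subsection{Making the center isometric near the origin}

\begin{lem}\label{deform}
There is a smooth $F\in\cU$, isotopic to $A$, that coincides with $\widehat Q$ on a ball $B_0\subset B(r)$ around $0$.
\end{lem}

\begin{proof}
Write $A|_{E^c_A}=OP$ with $O$ orthogonal and $P$ symmetric positive definite. As $\det O=\det Q$, there is a smooth path $O_t$, $t\in[0,1]$, of orthogonal maps from $O$ to $Q$. The singular values of $C_t=O_tP^{1-t}$ lie in $[a,b]$, because $a\le1\le b$. So $T_t=\widehat{C_t}$ is a smooth path in $\cK$ from $A$ to $\widehat Q$.

Take a smooth $\beta:\R\to[0,1]$ equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. For $\sigma\in[0,1]$ and $\eta>0$ with $\exp(-1/\eta)<r$, define
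\[
F_\sigma(x)=T_{\sigma\tau(x)}\,x,\qquad \tau(x)=\beta(-\eta\log\norm x),\qquad \tau(0)=1,
\]
for $x\in B(\rho)$, and $F_\sigma=A$ elsewhere. Then $F_\sigma=T_\sigma$ on $B(\exp(-2/\eta))$ and $F_\sigma=A$ outside $B(\exp(-1/\eta))$, so this is a smooth family of maps of $\T^n$ with $F_0=A$. The gradient of $\log\norm x$ has norm $1/\norm x$, and therefore
\[
\norm{D(F_\sigma)_x-T_{\sigma\tau(x)}}\le\eta\,\max|\beta'|\,\max_t\norm{\dot T_t}\qquad(x\in B(\rho)).
\]
Since $\cK$ is compact, for small $\eta$ every $D(F_\sigma)_x$ belongs to $\cN$. Each $F_\sigma$ is then a local diffeomorphism of $\T^n$, hence a covering. Being homotopic to $A$, it has one sheet, so the family is an isotopy.

The map $F=F_1$ satisfies conditions (1) and (3) of Definition~\ref{defU}. It satisfies (2) for small $\eta$, because it differs from $A$ by at most $\exp(-1/\eta)\max_t\norm{T_t-A}$.
\end{proof}

\subsection{Fixed points of every index}

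Choose distinct points $p_0,\dots,p_k\in B_0\setminus\{0\}$ on a line of $E^c_A$ fixed pointwise by $Q$. They are fixed by $F$. Take smooth functions $\chi_j$ with disjoint compact supports in $B_0\setminus\{0\}$ and with $\chi_j=1$ near $p_j$. Fix a basis of $E^c_A$ that diagonalizes $Q$. Let $S_j$ be a linear map that vanishes on $E^{ss}_A\oplus E^{uu}_A$ and is diagonal on $E^c_A$, with $j$ entries $-1$ and $k-j$ entries $+1$. Define
\[
f(x)=F(x)+\delta\sum_{j=0}^k\chi_j(x)\,\widehat QS_j(x-p_j).
\]
Since $\cU$ is open, $f\in\cU$ for all sufficiently small $\delta\geq 0$. Fix such a small $\delta\in(0,1)$. Then $f$ is isotopic to $F$, and so to $A$. By Lemma~\ref{cones} it is partially hyperbolic with the right dimensions. By Theorem~\ref{criterion} its neighbourhood $\cU$ consists of mixing diffeomorphisms, which proves (1).

We have $f(p_j)=p_j$ and $Df_{p_j}=\widehat Q(I+\delta S_j)$. This map agrees with $A$ on $E^{ss}_A\oplus E^{uu}_A$. On $E^c_A$ it has $j$ eigenvalues of modulus $1-\delta$ and $k-j$ of modulus $1+\delta$. This proves (2).

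Finally $f(0)=0$ and $Df_0=\widehat Q$. Comparing moduli of eigenvalues gives $E^c_f(0)=E^c_A$, and $Df_0$ acts isometrically on this space. This rules out a dominated splitting of $E^c_f$ and proves (3). If $E^{ws}_A$ and $E^{wu}_A$ are nonzero, a dominated splitting with the dimensions of $E^s_A\oplus E^u_A$ would have an eigenvalue of $Df_0$ of modulus one in each of its two bundles, which is also impossible. The proof of Theorem~\ref{main} is complete. \qed

\begin{rem}
Property (3) can be made robust by means of complex eigenvalues, as in \cite{BV}. Choose $k-1$ further periodic orbits of $F$ in $(E^c_A\cap B_0)\setminus\{0\}$, of period one if $Q=I$ and of period two otherwise. Their center return derivatives are the identity. A perturbation as above turns the $i$-th one into $(1-\delta)I_{i-1}\oplus R_\delta\oplus(1+\delta)I_{k-i-1}$, where $R_\delta$ is the plane rotation of angle $\delta$. This orbit and its pair of non-real eigenvalues persist under $C^1$ perturbation, and they forbid a dominated splitting of the center whose first bundle has dimension $i$.
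\end{rem}

\end{document}
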